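\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exponential sums over multiplicative sets]{Sharp lower bounds for moments of exponential sums over multiplicative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponential sum over the sums of two squares up to $N$ has $L^1$ norm of exact order $N^{1/2}(\log N)^{-1/4}$. More generally, we find the order of every moment of exponent at most $2$ for any multiplicative set containing a proportion $0<\tau<1$ of the primes, and for the $N^{1/u}$-smooth numbers with $u>2$ fixed. The results are unconditional.
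\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a set of positive integers with counting function $A(x)$, and write $e(x)=e^{2\pi ix}$. This paper concerns the moments
\[
I_\kappa(\cA,N)=\int_0^1|S(\alpha)|^\kappa\,d\alpha,\qquad S(\alpha)=\sum_{n\le N,\ n\in\cA}e(n\alpha),
\]
for $0<\kappa\le2$. Parseval's identity and H\"older's inequality give
\begin{equation}\label{parseval}
I_\kappa(\cA,N)\le A(N)^{\kappa/2}.
\end{equation}
For a general set the best possible lower bound is $I_1\gg\log A(N)$, due to S. V. Konyagin \cite{Ko} and to O. C. McGehee, L. Pigno and B. Smith \cite{MPS}. The problem is to find the true order for the sets that arise in multiplicative number theory.

R. C. Vaughan \cite{Va} proved that $\sum_{n\le N}\Lambda(n)e(n\alpha)$ has $L^1$ norm $\gg\sqrt N$, which is within a factor $\sqrt{\log N}$ of Parseval's bound. Following work of J. Br\"udern, A. Granville, A. Perelli, R. C. Vaughan and T. D. Wooley \cite{BGPVW}, it was shown by A. Balog and I. Z. Ruzsa \cite{BR} that $I_1\asymp N^{1/(r+1)}$ for the $r$-free numbers. Lower bounds of this kind are derived from the large sieve in \cite{EJLT}.

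For the divisor function, D. A. Goldston and M. Pandey \cite{GP} obtained the lower bound $\gg\sqrt N$, and M. Pandey \cite{Pa} showed that this is the true order. Here Parseval's bound is too large by a power of $\log N$. M. Pandey and M. Radziwi{\l}{\l} \cite{PR} proved the lower bound $N^{1/4-\eps}$ for the M\"obius and Liouville functions. For smooth numbers, A. J. Harper \cite{Ha} obtained sharp estimates for moments of exponent greater than $2$.

We prove that \eqref{parseval} is sharp for a large class of sets. Call $\cA$ \emph{multiplicative} if its indicator function is multiplicative.

\begin{theorem}\label{thm1}
Let $\cA$ be a multiplicative set such that, for some $0<\tau<1$,
\begin{equation}\label{density}
\sum_{p\le x,\ p\in\cA}\frac{\log p}{p}=(\tau+o(1))\log x\qquad(x\to\infty).
\end{equation}
There is $c=c(\cA)>0$ such that, for all large $N$, we have $|S(\alpha)|\ge c\sqrt{A(N)}$ on a subset of $[0,1]$ of measure at least $c$. Hence
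\[
I_\kappa(\cA,N)\asymp_{\cA}A(N)^{\kappa/2}\qquad(0<\kappa\le2).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Fix $u>2$. The conclusions of Theorem \ref{thm1} hold, with constants depending on $u$, when $\cA$ is the set of integers with no prime factor exceeding $N^{1/u}$. Thus $I_\kappa(\cA,N)\asymp_u N^{\kappa/2}$ for $0<\kappa\le 2$.
\end{theorem}

Theorem \ref{thm1} assumes nothing about the distribution of $\cA$ in arithmetic progressions. It fails for $\tau=1$, as the squarefree numbers show. It also fails for $\kappa>2$, because of the peak at $\alpha=0$. We do not obtain asymptotic formulas.

The norms of the integral ideals of a number field $K\ne\Q$ form a multiplicative set. By Chebotarev's theorem, \eqref{density} holds with $\tau=\tau_K$, the proportion of elements of the Galois group of the normal closure that fix an embedding of $K$. Jordan's theorem on transitive groups gives $0<\tau_K<1$. Moreover $A(N)\asymp N(\log N)^{\tau_K-1}$, by Chebotarev's theorem with its classical error term and \eqref{wirsing} below. This gives the following result.

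\begin{corollary}\label{cor}
For the set of ideal norms of a number field $K\neq\Q$ we have $I_1\asymp_K N^{1/2}(\log N)^{(\tau_K-1)/2}$. In particular,
\[
\int_0^1\Big|\sum_{\substack{n\le N\\ n\text{ a sum of two squares}}}e(n\alpha)\Big|\,d\alpha\asymp\frac{N^{1/2}}{(\log N)^{1/4}}.
\]
\end{corollary}

We know of no published determination of these orders of magnitude. The proof compares a twisted first moment with a higher moment of the twisting function. This is the principle used for moments of $L$-functions by Z. Rudnick and K. Soundararajan \cite{RS} and by W. Heap and K. Soundararajan \cite{HS}. As in Vaughan's argument, the twisting function is a sum of kernels centred at Farey fractions.

To avoid losing a power of $\log N$, we use denominators that exceed $\sqrt N$ by a small power of $N$. The kernels then overlap heavily, and the large sieve no longer controls their sum. We weight each denominator by a short divisor sum times a centred count of its prime factors in a certain range. The centred count forces cancellation in all unpaired terms of the fourth moment, while the first moment keeps its full size.

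\section{Preliminaries}

We prove the two theorems together, calling their settings Case I and Case II. In Case II we put $\tau=1$. Let $f$ be the indicator function of $\cA$, and set
\[
L=\log N,\qquad \Pi=\exp\Big(\sum_p\frac{1-f(p)}{p^{1+1/L}}\Big).
\]
The letter $p$ denotes a prime. Unless stated otherwise, limits are taken as $N\to\infty$. Implied constants may depend on $\cA$ (in Case II, on $u$), on $\eps$, and on the fixed parameters and test functions chosen below.

Let $\rho$ be Dickman's function. Define
\begin{align*}
\chi(t)&=\tau,& \sigma(t)&=t^{\tau-1}/\Gamma(\tau),& Y(z)&=1&&\text{in Case I},\\
\chi(t)&=\one_{t\le1/u},& \sigma(t)&=\rho(ut),& Y(z)&=\exp\Big(-\int_{1/u}^\infty e^{-zt}\frac{dt}t\Big)&&\text{in Case II}.
\end{align*}
Then
\begin{equation}\label{laplace}
Z(z):=\int_0^\infty\sigma(t)e^{-zt}\,dt=z^{-\tau}Y(z)\qquad(\Re z>0).
\end{equation}
In Case II this is the classical formula for the Laplace transform of $\rho$; see \cite[Chapter III.5]{Te}. Note that $|Y(z)|\asymp1$ for $\Re z\ge1$, and that $Y(z)\to1$ as $\Re z\to\infty$.

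\begin{lemma}\label{lemprimes}
If $k$ is piecewise continuous on $(0,\infty)$ and $k(t)\ll e^{-ct}$ for some $c>0$, then
\begin{equation}\label{weak}
\sum_p\frac{f(p)\log p}{pL}\,k\Big(\frac{\log p}L\Big)\to\int_0^\infty\chi(t)k(t)\,dt.
\end{equation}
In particular, for fixed $z$ with $\Re z>0$,
\begin{equation}\label{euler}
\exp\Big(\sum_p\frac{f(p)}p\big(p^{-z/L}-p^{-1/L}\big)\Big)\to\frac{Z(z)}{Z(1)}.
\end{equation}
Both statements also hold with $f,\chi,Z(z)$ replaced by $1,1,1/z$.
\end{lemma}

\begin{proof}
Place the mass $f(p)\log p/(pL)$ at the point $\log p/L$. By \eqref{density} or Mertens' theorem, the mass of $[0,t]$ tends to $\int_0^t\chi$, and each unit interval has mass $O(1)$. This gives \eqref{weak}. For \eqref{euler}, take $k(t)=(e^{-zt}-e^{-t})/t$, whose integral over $(0,\infty)$ is $-\log z$.
\end{proof}

Fix a smooth function $w\ge0$ supported in $[1/2,1]$ with $\int w=1$, and put $M(x)=\sum_nf(n)w(n/x)$. Clearly $M(x)\ll x$ for all $x>0$.

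\begin{lemma}\label{lemmean}
We have $A(N)\asymp N/\Pi$. Uniformly for $N^{1/4}\le x\le N$,
\begin{equation}\label{Mx}
M(x)=\frac{xA(N)}{N\sigma(1)}\Big(\sigma\Big(\frac{\log x}L\Big)+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Wirsing's theorem \cite{Wi} states that, for a multiplicative set satisfying \eqref{density} with $\tau>0$,
\begin{equation}\label{wirsing}
A(x)\sim\frac{e^{-\gamma\tau}}{\Gamma(\tau)}\,\frac x{\log x}\prod_{p\le x}\sum_{i\ge0}\frac{f(p^i)}{p^i}\qquad(x\to\infty),
\end{equation}
where $\gamma$ is Euler's constant. Mertens' estimates give $\Pi\asymp\exp\sum_{p\le N}(1-f(p))/p$, so $A(N)\asymp N/\Pi$ in Case I. By partial summation,
\[
\sum_{x<p\le N}\frac{f(p)}p=\tau\log\frac L{\log x}+o(1)
\]
uniformly for $N^{1/5}\le x\le N$. So in this range \eqref{Mx} holds with $A(x)$ in place of $M(x)$.

In Case II we have $\Pi\asymp1$. The same conclusions then follow from the fact that the number of $y$-smooth integers up to $x$ is $x\rho(\log x/\log y)+O(x/\log y)$ for $x\ge y\ge2$ (see \cite[Chapter III.5]{Te}), the range $x<y$ being trivial.

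In both cases we finish by using $M(x)=-\int A(xt)w'(t)\,dt$.
\end{proof}

The main term of our first moment will involve the function
\[
E(t,v)=\tau\sigma(t-v)\sigma(1-t)-\sigma(t-v)\sigma(1-t+v)-\sigma(t)\sigma(1-t).
\]
The hypotheses $\tau<1$ and $u>2$ enter through the next lemma.

\begin{lemma}\label{lemE}
There are $0<\theta\le1/100$ and $0<\eta\le\theta/100$, with $2\theta<1/u$ in Case II, such that $\partial_tE$ is continuous and has no zero on $[\frac12,\frac12+\eta]\times[\theta,2\theta]$.
\end{lemma}

\begin{proof}
Near $\frac12$ the function $\sigma$ is positive and $C^1$. Put $\xi=\sigma'/\sigma$. It has left and right derivatives $\xi'_-$ and $\xi'_+$ at $\frac12$. As $v\to0^+$,
\begin{align*}
\partial_tE(\tfrac12,v)&=\sigma(\tfrac12-v)\Big\{\tau\sigma(\tfrac12)\big(\xi(\tfrac12-v)-\xi(\tfrac12)\big)+\sigma(\tfrac12+v)\big(\xi(\tfrac12+v)-\xi(\tfrac12-v)\big)\Big\}\\
&=\sigma(\tfrac12)^2\big((1-\tau)\xi'_-+\xi'_+\big)v+o(v).
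\end{align*}
It suffices to show that $(1-\tau)\xi'_-+\xi'_+\ne0$, since we may then choose first $\theta$ and then $\eta$ small. In Case I we have $\xi'_\pm=4(1-\tau)>0$.

In Case II we need $\xi'_+\ne0$. Let $r(x)=\rho(x-1)/(x\rho(x))$ for $x\ge1$, and $r(x)=0$ for $0\le x<1$. Then $-r$ is the right derivative of $\log\rho$, and $\xi(t)=-u\,r(ut)$. From $x\rho(x)=\int_0^1\rho(x-1+t)\,dt$, the right derivative of $1/r$ at $x>1$ equals
\[
\int_0^1\frac{\rho(x-1+t)}{\rho(x-1)}\big(r(x-1)-r(x-1+t)\big)\,dt.
\]
This expression is right-continuous in $x$. It is negative for $1<x<2$, and it is negative at $x\ge2$ whenever $r$ is strictly increasing on $[1,x]$.

Suppose it is not negative for all $x>1$, and let $x_0\ge2$ be the infimum of the exceptions. Then $r$ is strictly increasing on $[1,x_0]$. So the expression is negative at $x_0$ and on a right neighbourhood of $x_0$, a contradiction. Taking $x=u/2>1$ gives $\xi'_+<0$.
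\end{proof}

We fix $\theta$ and $\eta$ as in Lemma \ref{lemE}. For a compactly supported Lipschitz function $g$ on $\R$, put $\widetilde g(z)=\int g(t)e^{zt}\,dt$. Then $\widetilde g$ is integrable on the line $\Re z=1$, it decays rapidly there if $g$ is smooth, and
\begin{equation}\label{inversion}
g(t)=\frac1{2\pi i}\int_{(1)}\widetilde g(z)e^{-zt}\,dz.
\end{equation}
Fix a compactly supported Lipschitz function $\psi$ with $\psi(t)=\sigma(1-t)$ on $[0,3/4]$.

Let $c_q(n)$ be Ramanujan's sum, and put
\[
T(q)=\sum_nf(n)c_q(n)w(n/N).
\]
Write $F_p(s)=\sum_{i\ge0}f(p^i)p^{-is}$. For $(q,6)=1$, define the Dirichlet series $R_q(s)=\prod_{p^j\|q}R_{p^j}(s)$ by
\[
R_{p^j}(s)=\frac1{F_p(s)}\Big(-f(p^{j-1})p^{(j-1)(1-s)}+(p^j-p^{j-1})\sum_{i\ge j}f(p^i)p^{-is}\Big).
\]
For a Dirichlet series $R=\sum_k\gamma(k)k^{-s}$, put $\|R\|_c=\sum_k|\gamma(k)|k^{-c}$ and $\|R\|=\|R\|_1$.

\begin{lemma}\label{lemT}
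For $p\ge5$ and $j\ge1$ we have, with absolute constants,
\begin{equation}\label{local}
\|R_{p^j}\|\ll1,\qquad \big\|R_p(s)-(f(p)p^{1-s}-1)\big\|\ll1/p.
\end{equation}
Uniformly for $q\le N^{5/8}$ with $(q,6)=1$,
\[
T(q)=\frac{A(N)}{\sigma(1)}\Big(\frac1{2\pi i}\int_{(1)}\widetilde\psi(z)R_q\Big(1+\frac zL\Big)\,dz+o(\|R_q\|)\Big)+O(N^{39/40}).
\]
\end{lemma}

\begin{proof}
Let $3/4\le c\le1$. The norm $\|\cdot\|_c$ is submultiplicative, and $\|F_p-1\|_c\le(p^c-1)^{-1}<1/2$. Hence $\|F_p^{-1}-1\|_c\ll p^{-c}$. This gives \eqref{local}. It also gives $\|R_{p^j}\|_{3/4}\ll p^{j/4}$, so that $\|R_q\|_{3/4}\ll q^{1/4+\eps}$.

The bracket in the definition of $R_{p^j}$ is $\sum_if(p^i)c_{p^j}(p^i)p^{-is}$. Comparing Euler products, we get
\[
\sum_nf(n)c_q(n)n^{-s}=R_q(s)\sum_nf(n)n^{-s}\qquad(\Re s>1).
\]
So $T(q)=\sum_k\gamma_q(k)M(N/k)$, where $\gamma_q(k)$ are the coefficients of $R_q$.

We replace $M(N/k)$ by $A(N)\psi(\log k/L)/(k\sigma(1))$. For $k\le N^{3/4}$ the error is $o(A(N)/k)$, by Lemma \ref{lemmean}. The total error from larger $k$ is
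\[
\ll N\sum_{k>N^{3/4}}\frac{|\gamma_q(k)|}k\le N^{13/16}\|R_q\|_{3/4}\ll N^{31/32+\eps}.
\]
Now apply \eqref{inversion} to $\psi$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The lower bound principle}

Let $p_0\ge3$ be a large absolute constant and put $P_0=\prod_{p\le p_0}p$. Let $0<\delta\le\theta/100$ be a constant to be chosen. Fix smooth functions $\varphi,\Phi\ge0$ such that $\varphi$ is supported in $[-1,1]$ with $\varphi(0)=1$, and $\Phi$ is supported in $[\frac12+\frac\eta2,\frac12+\eta]$ with $\int\Phi=1$.

Let $\lambda$ be the multiplicative function supported on squarefree numbers with $\lambda(p)=f(p)-2$. Let $\cP$ be the set of primes in $(N^\theta,N^{2\theta}]$. We define two periodic functions on $\Z$ by
\[
\nu(q)=\one_{(q,P_0)=1}\sum_{k\mid q}\lambda(k)\varphi\Big(\frac{\log k}{\delta L}\Big),\qquad X(q)=\sum_{p\in\cP}\Big(\one_{p\mid q}-\frac1p\Big).
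\]
For $1\le q\le N$ we have $\nu(q)\ll N^\eps$ and $X(q)\ll1$. Our twisting function is
\[
G(\alpha)=\sum_n w\Big(\frac nN\Big)e(n\alpha)\sum_{q\ge1}\frac{\beta(q)}qc_q(n),\qquad \beta(q)=\nu(q)X(q)\Phi\Big(\frac{\log q}L\Big).
\]
Note that $\beta$ is supported on $N^{(1+\eta)/2}\le q\le Q$, where $Q=N^{1/2+\eta}$.

We handle $\nu$ by Fourier inversion, as B. Green and T. Tao do for smooth sieve weights in \cite[Appendix D]{GT}. By \eqref{inversion},
\begin{equation}\label{nu}
\nu(q)=\frac1{2\pi i}\int_{(1)}\widetilde\varphi(s)h_{s/\delta}(q)\,ds,\qquad h_a(q)=\one_{(q,P_0)=1}\prod_{p\mid q}\big(1+\lambda(p)p^{-a/L}\big).
\end{equation}

\begin{lemma}\label{lemcrude}
There is an absolute constant $C$ such that, for $\Re a\ge1$,
\begin{equation}\label{crude1}
\sum_{(q,P_0)=1}\frac{|h_a(q)|^2+|h_a(q)|\,\|R_q\|}{q^{1+1/L}}\ll|a|^C\,\Pi.
\end{equation}
Consequently,
\begin{equation}\label{crude2}
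\sum_{(q,P_0)=1}\frac{\beta(q)^2+|\beta(q)|\,\|R_q\|}q\ll\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon_p=\min(1,|a|\log p/L)$. For $p>p_0$ we have $h_a(p)=f(p)-1+O(\epsilon_p)$, and $\|R_p\|\le1+f(p)+O(1/p)$ by \eqref{local}. Since $f(p)\in\{0,1\}$, both $|h_a(p)|^2$ and $|h_a(p)|\,\|R_p\|$ are at most $1-f(p)+O(\epsilon_p+1/p)$. The corresponding values at higher prime powers are bounded.

Splitting at $p=N^{1/|a|}$ and using Mertens' estimates, we find $\sum_p\epsilon_pp^{-1-1/L}\le\log|a|+O(1)$. Taking Euler products gives \eqref{crude1}. Then \eqref{crude2} follows from \eqref{nu}, the Cauchy--Schwarz inequality and the rapid decay of $\widetilde\varphi$.
\end{proof}

The theorems reduce to the following two estimates.

\begin{proposition}\label{prop1}
If $\delta$ is a sufficiently small constant, then for large $N$,
\[
\Big|\int_0^1S(\alpha)\overline{G(\alpha)}\,d\alpha\Big|\gg N.
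\]
\end{proposition}

\begin{proposition}\label{prop2}
For every fixed $0<\delta\le\theta/100$,
\[
\int_0^1|G(\alpha)|^4\,d\alpha\ll N^2\Pi^2.
\]
\end{proposition}

Indeed, let $\mathcal E$ be the set of $\alpha\in[0,1]$ with $|S(\alpha)|\ge c\sqrt{A(N)}$. H\"older's inequality, the two propositions and Lemma \ref{lemmean} give
\[
N\ll\int_0^1|SG|\le\big(c+|\mathcal E|^{1/4}\big)\sqrt{A(N)}\,\|G\|_{L^4}\ll\big(c+|\mathcal E|^{1/4}\big)N,
\]
with constants independent of $c$. For small $c$ this forces $|\mathcal E|\gg1$. Together with \eqref{parseval}, this proves Theorems \ref{thm1} and \ref{thm2}.

\subsection{Proof of Proposition \ref{prop1}}

Call the integral $J$. Since $w$ is supported in $[1/2,1]$, orthogonality gives $J=\sum_q\beta(q)T(q)/q$. We insert Lemma \ref{lemT}. By \eqref{crude2} and Lemma \ref{lemmean}, its error terms contribute $o(N)$. Using \eqref{nu}, and \eqref{inversion} for $\Phi$, we obtain
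\begin{equation}\label{J}
J=\frac{A(N)}{\sigma(1)}\frac1{(2\pi i)^3}\iiint\widetilde\varphi(s)\widetilde\Phi(b)\widetilde\psi(z)\,D^*(s/\delta,b,z)\,ds\,db\,dz+o(N).
\end{equation}
Here and below all contours have real part $1$, and
\[
D^*(a,b,z)=\sum_{(q,P_0)=1}\frac{h_a(q)X(q)R_q(1+z/L)}{q^{1+b/L}}.
\]

Let $D$ be the same series without the factor $X(q)$. It has an Euler product $\prod_{p>p_0}D_p$. By \eqref{local} we have $D_p=1+y_p/p+O(p^{-2})$ with an absolute constant, where
\begin{align*}
y_p&=p^{-b/L}\big(1+(f(p)-2)p^{-a/L}\big)\big(f(p)p^{-z/L}-1\big)\\
&=f(p)p^{-(b+z)/L}-p^{-b/L}-f(p)p^{-(a+b+z)/L}+(2-f(p))p^{-(a+b)/L}.
\end{align*}
The second line uses $f(p)^2=f(p)$. We choose $p_0$ so that $|D_p-1|\le1/2$ for $p>p_0$. The terms of $D$ with $p\mid q$ sum to $D(1-1/D_p)$. Hence
\begin{equation}\label{Dstar}
D^*=D\sum_{p\in\cP}\Big(1-\frac1{D_p}-\frac1p\Big)=D\Big(\sum_{p\in\cP}\frac{y_p-1}p+O(N^{-\theta})\Big).
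\end{equation}
In particular, \eqref{crude1} gives $D^*\ll|a|^C\Pi$, uniformly in $b$ and $z$.

Now fix $a,b,z$ and let $N\to\infty$. The product $D\exp(-\sum_py_p/p)$ has factors $1+O(p^{-2})$. Each factor tends to a nonzero limit independent of $a,b,z$, and so the product does too. By \eqref{euler} we deduce that
\[
\frac D\Pi\to C_0\,\frac{b\,Z(b+z)}{(a+b)^2Z(a+b)Z(a+b+z)},
\]
where $C_0\ne0$ is independent of $a,b,z$.

Since $\chi=\tau$ on $[\theta,2\theta]$, \eqref{weak} shows that the last bracket in \eqref{Dstar} tends to
\[
V(b,z)+\int_\theta^{2\theta}\big((2-\tau)e^{-(a+b)v}-\tau e^{-(a+b+z)v}\big)\frac{dv}v=:V_a(b,z),
\]
where
\[
V(b,z)=\int_\theta^{2\theta}\big(\tau e^{-(b+z)v}-e^{-bv}-1\big)\frac{dv}v.
\]
Dominated convergence in \eqref{J}, together with \eqref{laplace}, now gives
\begin{equation}\label{J2}
J=\frac{C_0A(N)\Pi}{\sigma(1)}\,\delta^{2-2\tau}K(\delta)+o(N),
\end{equation}
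where
\[
K(\delta)=\frac1{(2\pi i)^3}\iiint\widetilde\varphi(s)\widetilde\Phi(b)\widetilde\psi(z)\,
\frac{b\,Z(b+z)\,(s+\delta b+\delta z)^\tau\,V_{s/\delta}(b,z)}{(s+\delta b)^{2-\tau}\,Y(\frac s\delta+b)\,Y(\frac s\delta+b+z)}\,ds\,db\,dz.
\]
Since $A(N)\Pi\asymp N$, it remains to show that $K(\delta)\ne0$ for small $\delta$.

We have $Z(b+z)\ll|b+z|^{-\tau}$ and $|s+\delta b|\ge1$. So the fraction in the last integral is $O(|b||s|)$, uniformly in $\delta$ and $z$. As $\delta\to0$ it tends to $s^{2\tau-2}\,bZ(b+z)V(b,z)$. Therefore $K(\delta)\to K_1K_2$, where
\[
K_1=\frac1{2\pi i}\int\widetilde\varphi(s)s^{2\tau-2}\,ds,\qquad
K_2=\frac1{(2\pi i)^2}\iint\widetilde\Phi(b)\widetilde\psi(z)\,bZ(b+z)V(b,z)\,db\,dz.
\]
In Case I, $K_1=\Gamma(2-2\tau)^{-1}\int_0^\infty\varphi(t)t^{1-2\tau}\,dt>0$. In Case II, $K_1=\varphi(0)=1$.

For $0\le v_2\le v_1\le2\theta$, equations \eqref{laplace} and \eqref{inversion} give
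\begin{align*}
\frac1{(2\pi i)^2}\iint\widetilde\Phi(b)\widetilde\psi(z)\,bZ(b+z)e^{-bv_1-zv_2}\,db\,dz
&=-\int_0^\infty\sigma(x)\Phi'(x+v_1)\psi(x+v_2)\,dx\\
&=-\int\Phi'(t)\,\sigma(t-v_1)\,\sigma(1-t+v_1-v_2)\,dt.
\end{align*}
We apply this with $(v_1,v_2)=(v,v)$, $(v,0)$ and $(0,0)$, and integrate by parts. The result is
\[
K_2=\int_\theta^{2\theta}\int\Phi(t)\,\partial_tE(t,v)\,dt\,\frac{dv}v,
\]
which is nonzero by Lemma \ref{lemE}. Thus $K(\delta)\ne0$ for all small $\delta$, and the proposition follows from \eqref{J2}.

\subsection{Proof of Proposition \ref{prop2}}

Let $W(x)=\int w(t)e(tx)\,dt$. Opening the Ramanujan sums and applying Poisson summation, we get
\[
G(\alpha)=N\sum_{x=a/q}\frac{\beta(q)}q\,W\big(N(\alpha-x)\big),
\]
where $x$ runs over all rationals, written in lowest terms with $q>0$. Expanding the fourth power and unfolding the integral gives
\begin{equation}\label{fourth}
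\int_0^1|G|^4=N^3\sum_{(x_1,\dots,x_4)\in\Q^4/\Z}\ \prod_{i=1}^4\frac{\beta(q_i)}{q_i}\cdot\cW\big(N(x_1-x_2),N(x_1-x_3),N(x_1-x_4)\big).
\end{equation}
Here $x_i=a_i/q_i$, the group $\Z$ acts by simultaneous translation, and
\[
\cW(t_2,t_3,t_4)=\int_\R W(t)W(t+t_2)\overline{W(t+t_3)W(t+t_4)}\,dt
\]
is a Schwartz function. Call a quadruple \emph{paired} if each entry equals at least one other entry.

\medskip
\emph{Paired quadruples.} Those with four equal entries contribute
\[
\ll N^3\sum_q\frac{\beta(q)^4}{q^3}\ll N^{2-\eta+\eps}.
\]
In the others, two distinct values $x=a/q$ and $x'=a'/q'$ each occur twice, and $\cW\ll(1+N|x-x'|)^{-2}$.

Fix $q,q'$ and let $d=(q,q')$. Then $aq'-a'q=dm$ with $m\ne0$. Each $m$ arises from at most $d$ pairs $(a,a')$ with $0\le a<q$. Since
\[
d\sum_{m\ne0}\Big(1+\frac{Nd|m|}{qq'}\Big)^{-2}\le\frac{2qq'}N,
\]
these quadruples contribute $\ll N^2\big(\sum_q\beta(q)^2/q\big)^2$. By \eqref{crude2}, this is $\ll N^2\Pi^2$.

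\medskip
\emph{Unpaired quadruples.} We show that these contribute $O(N^2)$, which suffices since $\Pi\ge1$.

Represent $x_i$ by the primitive column vector $\mathbf v_i=(a_i,q_i)^T$. We allow all primitive vectors, giving weight zero to those with $q_i\le0$. The sum then runs over quadruples of primitive vectors in which some $\mathbf v_{i_0}$ is parallel to none of the other three, taken modulo the group $\Gamma_\infty$ of matrices $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ with $n\in\Z$. The group $SL_2(\Z)$ acts freely on these quadruples and preserves the determinants
\[
\Delta_{ij}=\det(\mathbf v_i,\mathbf v_j)=q_iq_j(x_i-x_j).
\]

Put $B=N^{3\eta}$. If some $|\Delta_{ij}|>B$ and the weight is nonzero, then $N|x_i-x_j|>N^\eta$. A unit interval contains $O(Q^2)$ fractions with denominator at most $Q$. So, by the rapid decay of $\cW$, all such orbits together contribute $O(1)$ to \eqref{fourth}.

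Each remaining orbit has a representative $\mathbf v_i=(m_i,n_i)^T$ with $\mathbf v_1=(1,0)^T$. Then $|n_i|=|\Delta_{1i}|\le B$. Choose $j$ with $|n_j|$ maximal, so that $n_j\ne0$. After applying an element of $\Gamma_\infty$, we may assume $|m_j|\le|n_j|$. The relation $m_in_j-m_jn_i=\Delta_{ij}$ then gives $|m_i|\le2B$ for all $i$. Hence $O(B^6)$ orbits remain.

Fix one of them. The cosets in $\Gamma_\infty\backslash SL_2(\Z)$ correspond to their bottom rows, which are the coprime pairs $\mathbf y=(y_1,y_2)$. For the quadruple attached to $\mathbf y$ we have
\[
q_i=\ell_i(\mathbf y):=m_iy_1+n_iy_2,\qquad x_1-x_i=\frac{n_i}{\ell_1\ell_i}.
\]
So the orbit contributes $N^3\Sigma$ to \eqref{fourth}, where
\[
\Sigma=\sum_{\gcd(y_1,y_2)=1}U(\mathbf y)\prod_{i=1}^4\nu(\ell_i)X(\ell_i),\qquad
U=\cW\Big(\frac{Nn_2}{\ell_1\ell_2},\frac{Nn_3}{\ell_1\ell_3},\frac{Nn_4}{\ell_1\ell_4}\Big)\prod_{i=1}^4\frac{\Phi(\log\ell_i/L)}{\ell_i},
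\]
and $U=0$ unless all $\ell_i>0$. We claim that
\begin{equation}\label{claim}
\Sigma\ll N^{-2}Q^2\,N^{4\delta-\theta+\eps}.
\end{equation}

The function $U$ is smooth on $\R^2$. On its support $N^{1/2}\le\ell_i\le Q$ for all $i$. Taking $i=1$ and $i=j$ gives $0<y_1\le Q$ and $|y_2|\le2Q$ there. Viewed as a function of $\ell_1,\dots,\ell_4$, it satisfies $\ell_i\,\partial U/\partial\ell_i\ll N^{-2}$, because $\cW$ is Schwartz. Thus
\begin{equation}\label{U}
U\ll N^{-2},\qquad\nabla_{\mathbf y}U\ll BN^{-5/2}.
\end{equation}

We detect coprimality by $\sum_{d\mid y_1,\,d\mid y_2}\mu(d)$. The support of $U$ contains $O(Q^2/d^2)$ points of $d\Z^2$, and none if $d>Q$. So the terms with $d>N^\theta$ contribute $O(N^{-2}Q^2N^{-\theta+\eps})$. What remains is $\sum_{\mathbf y\in\Z^2}U(\mathbf y)H_1(\mathbf y)H_2(\mathbf y)$, where
\[
H_1=\sum_{\substack{d\le N^\theta\\ d\mid y_1,\ d\mid y_2}}\mu(d)\prod_{i=1}^4\nu(\ell_i),\qquad H_2=\prod_{i=1}^4X(\ell_i).
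\]

Write $\langle H\rangle$ for the mean value of a periodic function $H$ on $\Z^2$. Suppose that $|H|\le1$ and that $H$ has period $m\le Q$ in both variables. Dividing the plane into squares of side $m$ and using \eqref{U}, we get
\[
\sum_{\mathbf y}U(\mathbf y)H(\mathbf y)=\langle H\rangle\iint U+O\big(mQ^2BN^{-5/2}\big).
\]

Opening the definitions of $\nu$ and $X$ expresses $H_1H_2$ as a linear combination of indicator functions of conditions
\[
d\mid y_1,\quad d\mid y_2,\quad k_i\mid\ell_i(\mathbf y)\quad(1\le i\le4),
\]
with $d\le N^\theta$ and $k_i\le P_0N^{\delta+2\theta}$. Each has period $O(N^{10\theta})$, and the absolute values of the coefficients sum to $O(N^{10\theta})$. Since $20\theta+3\eta-\frac12<-\theta$, we conclude that
\begin{equation}\label{Sigma}
\Sigma\ll N^{-2}Q^2\big(|\langle H_1H_2\rangle|+N^{-\theta+\eps}\big).
\end{equation}

The function $H_1$ has a period composed of primes $\le N^\theta$, while $H_2$ has a period composed of primes $>N^\theta$. Hence $\langle H_1H_2\rangle=\langle H_1\rangle\langle H_2\rangle$ by the Chinese remainder theorem. On all of $\Z$ we have $\nu\ll\sum_{k\le N^\delta}|\lambda(k)|\ll N^{\delta+\eps}$, so
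\[
\langle H_1\rangle\ll N^{4\delta+\eps}\sum_d d^{-2}\ll N^{4\delta+\eps}.
\]

To treat $H_2$, regard $X_{i,p}=\one_{p\mid\ell_i(\mathbf y)}-1/p$ as a random variable, with $\mathbf y$ uniform modulo $\prod_{p\in\cP}p$. Then
\[
\langle H_2\rangle=\sum_{p_1,\dots,p_4\in\cP}\mathbb E\big(X_{1,p_1}X_{2,p_2}X_{3,p_3}X_{4,p_4}\big).
\]
The families belonging to different primes are independent. Each $X_{i,p}$ has mean zero, because $\mathbf v_i$ is primitive. So a term vanishes if some prime occurs in it exactly once.

For $i\ne i_0$ we have $0<|\Delta_{i_0i}|\le B<p$, so $X_{i_0,p}$ and $X_{i,p}$ are independent. Hence the terms in which two distinct primes each occur twice also vanish. Only $p_1=\dots=p_4$ remains. Using $|X_{i,p}|\le1$ and $\mathbb E|X_{i,p}|\le2/p$, we obtain, for any $i\ne i_0$,
\[
|\langle H_2\rangle|\le\sum_{p\in\cP}\mathbb E|X_{i_0,p}|\;\mathbb E|X_{i,p}|\le\sum_{p>N^\theta}\frac4{p^2}\ll N^{-\theta}.
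\]
Inserting these bounds in \eqref{Sigma} proves \eqref{claim}.

Summing over the $O(B^6)$ orbits, the unpaired quadruples contribute
\[
\ll 1+N^3B^6N^{-2}Q^2N^{4\delta-\theta+\eps}\ll N^{2+20\eta+4\delta-\theta+\eps}\ll N^2,
\]
since $\eta,\delta\le\theta/100$. This proves Proposition \ref{prop2}.

\end{document}
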